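# The size of the Stein effect under heteroscedasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** How far can a minimax estimator of a multivariate normal mean reduce the Bayes risk when the variances are unequal? Under a normal prior, the Bayes rule reduces the risk of the usual estimator by the arithmetic mean of its squared shrinkage. We show that the answer for minimax estimators is given by the harmonic mean $H$ of the same quantity. An explicit extension of the James–Stein estimator is minimax and attains a reduction of at least $H$ throughout a scale class of priors. No minimax estimator can guarantee more than $4H$. These bounds hold for all dimensions $p\ge3$ and all variances, and both constants are best possible. The estimators of Berger (1982a) and Tan (2015) can fall short of $H$ by an unbounded factor. We also construct an admissible minimax estimator attaining $H$ for a specified prior, which is proper Bayes for $p\ge5$. A second admissible minimax estimator attains a constant multiple of $H$ when a common prior variance is unknown. For a non-normal prior, the role of $H$ is taken by a Newtonian capacity, and the optimal reduction is identified exactly in the diffuse limit.

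## 1. Introduction

Let $X\sim \mathrm N(\theta,D)$ in $\mathbb R^p$, where $p\ge3$ and $D=\operatorname{diag}(d_1,\ldots,d_p)$ is known and positive definite. The loss is $\|\delta-\theta\|^2$. Any known variance matrix and positive definite quadratic loss can be brought to this form. Call
$$\Delta(\delta,\theta)=\operatorname{tr}(D)-E_\theta\|\delta(X)-\theta\|^2$$
the *gain* of $\delta$, and write $\Delta(\delta,\Pi)$ for its average under a prior $\Pi$. An estimator is minimax exactly when its gain is nonnegative for all $\theta$.

Berger (1982a) proposed selecting a minimax estimator by its gain under a prior $\Pi=\mathrm N(0,\Gamma)$, with $\Gamma=\operatorname{diag}(\gamma_1,\ldots,\gamma_p)\ge0$. The best possible value is
$$G(\Pi)=\sup\{\Delta(\delta,\Pi):\delta\text{ is minimax}\}.$$
Put $S=D+\Gamma$ and $s_j=d_j^2/(d_j+\gamma_j)$. Order the coordinates so that $s_1\ge\cdots\ge s_p$, and let $M_k=\sum_{j\ge k}s_j$. The Bayes rule gains $M_1$ but is not minimax. Berger's estimator gains at least $M_3$. Tan's (2015) estimator gains at least $M_5$, and it adapts to the scale of the prior.

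These guarantees are nearly optimal when many coordinates are of comparable importance. They say little when a few coordinates carry most of the risk, which is the situation that makes heteroscedasticity difficult. We know of no earlier result determining whether the remaining shortfall is forced by minimaxity.

In this article we determine how much of it is forced. Under the Bayes model, the squared shrinkage $\|X-\delta^{\rm Bayes}\|^2$ is distributed as $\sum_js_jZ_j^2$, with $Z_j$ independent standard normal. Its arithmetic mean is $M_1$. Its harmonic mean is
$$H=H(S)=\Big\{E\frac1{\sum_js_jZ_j^2}\Big\}^{-1}=\frac{2}{T(S)},\qquad T(S)=\int_0^\infty P(t)\,dt,\qquad P(t)=\prod_{j=1}^p(1+ts_j)^{-1/2}.\tag{1}$$
For the scale class $\Pi_\alpha=\mathrm N(0,\alpha S-D)$, $\alpha\ge1$, the Bayes rule for $\Pi_\alpha$ gains $M_1/\alpha$. The best gain that one minimax estimator can guarantee over this class is therefore measured by
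$$G^*=\sup_{\delta\text{ minimax}}\ \inf_{\alpha\ge1}\ \alpha\,\Delta(\delta,\Pi_\alpha).$$
Our main result is that, for all $p\ge3$, $D$ and $\Gamma$,
$$H\le G^*\le4H,\tag{2}$$
with both constants best possible. Moreover, up to absolute constants,
$$H\asymp\frac{\sqrt{M_1M_2}}{\log(eM_2/M_3)}.\tag{3}$$
The two leading coordinates, which do not appear in the earlier guarantees, can thus supply almost all of the gain.

The approach rests on two ideas. The first is to average the shrinkage direction over the variance matrices $S+tD^2$, $t\ge0$, with data-dependent weights. For suitable weights the average comes from a Newtonian potential, and minimaxity is automatic. The second is that the gain of *every* minimax estimator satisfies a Hardy inequality. The same potential, used as a test function in that inequality, yields the upper bound.

The approach also addresses three issues raised in the conclusion of Tan (2015): admissibility, estimation of the prior variance, and non-normal priors.

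Section 2 reviews earlier work. Section 3 constructs the estimators and establishes their optimality. Section 4 compares them with existing estimators, and Section 5 concludes. Proofs are given in the Appendix.

## 2. Existing estimators

Berger (1976) showed that $X-(p-2)D^{-1}X/\|D^{-1}X\|^2$ is minimax for every $D$. It shrinks the least variable coordinates the most. By contrast, the Bayes rule $X-DS^{-1}X$ and the robust Bayes estimator of Berger (1980) follow the prior, but are in general not minimax. Casella (1980) discussed this conflict. Maruyama, Brown and George (2022) dealt with it by weakening minimaxity to an average over priors.

Berger (1982a) reconciled the two directions by combining estimators for nested sets of coordinates. The simplified version of his estimator, denoted $\delta^{\rm MB2}$ in Tan (2015, Section 3.4), is minimax with gain
$$\sum_{j=3}^ps_j\Big\{1+\frac2j\Big(1-\frac{s_j}{j-1}\sum_{l<j}\frac1{s_l}\Big)\Big\}\in\big[M_3,\tfrac53M_3\big].\tag{4}$$

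Tan (2015) considered
$$\delta_A=X-\frac{\operatorname{tr}(DA)-2\lambda_{\max}(DA)}{\|AX\|^2}\,AX$$
and chose the diagonal matrix $A=A^\dagger$ to optimize a bound on the Bayes risk. The estimator $\delta_{A^\dagger}$ is minimax, and its guarantee extends to a scale class of priors and to the hyper-rectangles $\{\theta_j^2\le\gamma_j\text{ for all }j\}$. In general it is inadmissible. For $p=3$ it coincides with the estimator of Berger (1976).

The problem defining $G(\Pi)$ is a restricted Bayes problem in the sense of Hodges and Lehmann (1952). Berger (1982b) and Chen (1988) studied symmetric versions with the restriction placed on the unbiased estimate of risk.

Several of our tools are classical.

- Superharmonic functions and unbiased risk estimates are due to Stein (1981).
- The relation between admissibility and Dirichlet integrals is due to Brown (1971).
- Information inequalities lead to variational problems in second-order minimax theory (Levit 1980; Bickel 1981; see also Gill and Levit 1995).
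- The formula for the potential of an ellipsoid is described in Chandrasekhar (1969).
- The capacitary inequality with constant 4 is due to Maz'ya (2011, Chapter 2).

Strawderman (1971) and Fourdrinier, Strawderman and Wells (1998) constructed proper Bayes minimax estimators for equal variances. George (1986) and Bhagwat, Strawderman and George (2026) obtained minimax estimators by mixing marginal densities. Below we mix square roots of marginal densities and then square the mixture.

## 3. Proposed approach

### 3.1. A sketch

Let $L=\sum_jd_j^2\partial_j^2$ and $\mathcal E(w)=\int\|D\nabla w\|^2$. For $\delta=X+h(X)$, Stein's identity states, under the usual integrability conditions, that
$$\Delta(\delta,\theta)=E_\theta\rho(X),\qquad \rho=-2\sum_jd_j\partial_jh_j-\|h\|^2.\tag{5}$$
We call $\delta$ *certified* if (5) holds with $\rho\ge0$ almost everywhere. This is the standard way of proving minimaxity. For a positive function $v$, the estimator
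$$\delta_v=X+2D\nabla v(X)/v(X)$$
has $\rho=-4Lv/v$. Write $S=\operatorname{diag}(S_1,\ldots,S_p)$ and define
$$q_t(x)=\sum_{j=1}^p\frac{x_j^2}{S_j+td_j^2}.$$
The argument has three steps.

(i) For a smooth function $\psi$ with suitable growth, $v=\int_0^\infty P(t)\psi(q_t)\,dt$ satisfies $Lv=4\psi'(q_0)$. Hence every such decreasing positive $\psi$ gives a minimax estimator.

(ii) For $\psi(q)=q^{-(p-2)/4}$ or $\psi(q)=e^{-q/4}$, Jensen's inequality bounds the gain below by $H$.

(iii) Every minimax estimator satisfies $\int\Delta(\delta,\theta)w^2(\theta)\,d\theta\le4\mathcal E(w)$. Since $q_t\le q_0$, the second potential in step (ii), once normalized, majorizes the square root of a normal density. Taking it for $w$ gives the upper bound.

The definitions of $s_j=d_j^2/S_j$, $P$, $T$, $H$ and $q_t$ make sense for every positive diagonal $S$. The function $H$ is decreasing in $S$, and $H(\alpha S)=H(S)/\alpha$. Below, $c$ and $C$ denote positive absolute constants unless stated otherwise.

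**Proposition 1.** *We have $M_3\le H\le M_1$, and (3) holds.*

### 3.2. Constructing estimators

Let $k=(p-2)/4$. Taking $\psi(q)=q^{-k}$ gives the estimator $\delta^{\rm H}_S$ with components
$$(\delta^{\rm H}_S)_j=\left\{1-(p-2)\,\frac{\displaystyle\int_0^\infty \frac{d_j}{S_j+td_j^2}\,q_t(X)^{-k-1}P(t)\,dt}{\displaystyle\int_0^\infty q_t(X)^{-k}P(t)\,dt}\right\}X_j.\tag{6}$$

**Theorem 1.** *For every positive diagonal $S$, the estimator $\delta_S^{\rm H}$ is certified, and hence minimax. For every $\alpha$ such that $\alpha S\ge D$,*
$$\Delta\{\delta_S^{\rm H},\mathrm N(0,\alpha S-D)\}\ge H(S)/\alpha .$$

If $D$ and $S$ are multiples of the identity, then (6) is the James–Stein estimator and the bound is an equality. In general, the factor $d_j/(S_j+td_j^2)$ is close to that of the Bayes rule when $ts_j$ is small. It is close to a multiple of $1/d_j$, as in Berger (1976), when $ts_j$ is large. Tan's estimator divides the coordinates between these two directions before seeing the data. In (6) the division is gradual, and the data determine the weights on $t$.

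For an admissible estimator, let $u_S=c_Se^{-q_0/4}$ be the square root of the $\mathrm N(0,S)$ density, and put
$$v_S=c_S\int_0^\infty P(t)e^{-q_t/4}\,dt.$$

**Theorem 2.** *Let $S=D+\Gamma$. The estimator $\delta_{v_S}$ has the following properties.*

(i) *It is certified, minimax and admissible.*

(ii) *It is the generalized Bayes rule for the prior*
$$\theta\mid t,t'\sim\mathrm N(0,V_{t,t'}-D),\qquad V_{t,t'}=2\{(S+tD^2)^{-1}+(S+t'D^2)^{-1}\}^{-1},$$
*where $(t,t')\in(0,\infty)^2$ has density proportional to $P(t)P(t')\det(V_{t,t'})^{1/2}$. This prior is proper if and only if $p\ge5$.*

(iii) *Its gain is at least $H(S)$ under $\mathrm N(0,\Gamma)$. The same is true under every prior with $\int e^{b^{\rm T}\theta}\,\Pi(d\theta)\le e^{b^{\rm T}\Gamma b/2}$ for all $b$, and at every point $\theta$ with $\theta_j^2\le\gamma_j$ for all $j$.*

Next consider the exchangeable priors $\mathrm N(0,\gamma I)$ with $\gamma$ unknown. These do not form a scale class in the above sense unless $D\propto I$. Define the affinity
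$$a(S,S')=\int u_Su_{S'}=\prod_j\Big\{\frac{2(S_jS_j')^{1/2}}{S_j+S_j'}\Big\}^{1/2}.$$
Set $g_0=0$ and $S^{(i)}=D+g_iI$, where $g_{i+1}>g_i$ is determined by $a(S^{(i)},S^{(i+1)})=1/2$. Put
$$\bar v=\sum_{i\ge0}H(S^{(i)})^{1/2}\,v_{S^{(i)}}.$$

**Theorem 3.** *The estimator $\delta_{\bar v}$, which depends only on $D$, is certified, minimax, generalized Bayes and admissible. There is an absolute constant $c>0$ such that*
$$\Delta\{\delta_{\bar v},\mathrm N(0,\gamma I)\}\ge c\,H(D+\gamma I)\qquad\text{for all }\gamma\ge0.$$

### 3.3. Evaluating estimators

The first two parts of the next theorem apply to all minimax estimators, with no assumption on their form or smoothness.

**Theorem 4.** *Let $\Pi=\mathrm N(0,\Gamma)$ and $H=H(D+\Gamma)$.*

(i) *If $\Gamma$ is positive definite, then $G(\Pi)\le4H(\Gamma)$.*

(ii) *For any $\Gamma\ge0$, let $\nu\in\{0,1,2\}$ be the number of indices $j\in\{1,2\}$ with $\gamma_j<d_j$. Then*
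$$H\le G(\Pi)\le C\,H\,\{\log(eM_1/H)\}^{\nu/2}.$$

(iii) *For any $\Gamma\ge0$, every certified estimator has $\Delta(\delta,\Pi)\le4H$.*

**Corollary 1.** *For all $p\ge3$, $D$ and $\Gamma$, we have $H\le G^*\le4H$. The constant $1$ cannot be increased and the constant $4$ cannot be decreased.*

Thus (6) solves the scale-adaptive problem to within a factor of 4.

For a single prior, the admissible estimator of Theorem 2 is optimal to within an absolute constant if the prior is at least as wide as the noise in the two leading coordinates. Otherwise it is optimal to within a logarithmic factor. The same two statements hold for $\delta_{\bar v}$, simultaneously for all $\gamma$. Among certified estimators, no logarithm is needed in any case.

### 3.4. Non-normal priors

Let $\mathcal W$ be the completion of $C_c^\infty(\mathbb R^p)$ under $\mathcal E^{1/2}$. It consists of the functions in $L^{2p/(p-2)}$ with square-integrable gradient. For a measurable function $f\ge0$ and a measurable set $K$, define
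$$F(f)=\inf\{4\mathcal E(w):w\in\mathcal W,\ w\ge\sqrt f\text{ a.e.}\},$$
$$\operatorname{cap}(K)=\inf\{\mathcal E(w):w\in\mathcal W,\ w\ge1\text{ a.e. on }K\},\qquad \operatorname{Cap}(f)=\int_0^\infty\operatorname{cap}(\{f>y\})\,dy.$$
For open $K$, $\operatorname{cap}(K)$ is the Newtonian capacity associated with $L$. If $m$ is the marginal density of $X$, the Bayes rule gains the Fisher information $4\mathcal E(\sqrt m)$. The quantity $F(m)$ is the least Fisher information of a function lying above $m$.

**Theorem 5.** *Let $\Pi$ be any prior probability distribution, and let $m$ be the marginal density of $X$.*

(i) *The supremum of $\Delta(\delta,\Pi)$ over certified estimators equals $F(m)$.*

(ii) *If $\Pi$ has a density $f$, then*
$$\operatorname{Cap}(m)\le F(m)\le G(\Pi)\le F(f)\le4\operatorname{Cap}(f).$$

(iii) *If $\Pi$ has a density $f$ and $\Pi^{(r)}$ is the law of $r\theta$ under $\Pi$, then $r^2G(\Pi^{(r)})\to F(f)$ as $r\to\infty$.*

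For example, if $\Pi$ is uniform on a bounded open set $K$, the limit in (iii) is $4\operatorname{cap}(K)/\operatorname{vol}(K)$.

The classical formula for the capacity of an ellipsoid says that $\operatorname{cap}/\operatorname{vol}=pH(S)$ for $\{x^{\rm T}S^{-1}x<1\}$. It follows that $\operatorname{Cap}$ of the $\mathrm N(0,S)$ density is exactly $H(S)$, which explains why the harmonic mean appears.

## 4. Comparison of estimators

Take $p=3$ and $\Gamma=0$. The estimator $\delta_{A^\dagger}$ then has gain $E\|D^{-1}X\|^{-2}$, which can be evaluated from (1). The gain of $\delta^{\rm MB2}$ is given by (4). As $\varepsilon\to0$, the gains under $\Pi_\alpha$, multiplied by $\alpha$, behave as follows.

| $(d_1,d_2,d_3)$ | Berger's $\delta^{\rm MB2}$ | Tan's $\delta_{A^\dagger}$ | Lower bound $H$ for (6) |
|---|---|---|---|
| $(1,\varepsilon,\varepsilon)$ | $\le5\varepsilon/3$ | $\sim(\varepsilon/2)\log(1/\varepsilon)$ | $\sim(2/\pi)\sqrt\varepsilon$ |
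| $(1,1,\varepsilon)$ | $\le5\varepsilon/3$ | $\sim(\pi/2)\sqrt\varepsilon$ | $\sim2/\log(1/\varepsilon)$ |

In both rows, the actual gains of the earlier estimators are a vanishing fraction of what minimaxity permits.

The difference is also substantial in two configurations used by Tan (2015), again with $\Gamma=0$. Entries below are rounded, and $H$ is obtained by quadrature. The column for Tan is the guarantee given by his optimized bound on the Bayes risk.

| $(d_1,\ldots,d_{10})$ | Bayes rule | Berger, by (4) | Tan's guarantee | Guarantee $H$ |
|---|---|---|---|---|
| $(40,20,10,1,\ldots,1)$ | 77 | 22 | 16 | 39 |
| $(40,20,10,5,5,5,1,1,1,1)$ | 89 | 37 | 31 | 54 |

## 5. Conclusion

Requiring minimaxity replaces the arithmetic mean of the squared Bayes shrinkage by its harmonic mean. For the scale-adaptive problem this holds to within a sharp factor of 4, whatever the dimension and the variances. The harmonic mean is attained by estimators that need only one-dimensional integration. For a specified prior it is attained by an admissible hierarchical Bayes rule.

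Two questions remain. First, we have not determined whether the logarithm in Theorem 4(ii) is necessary. By Theorem 4(iii), any estimator exploiting it would have an unbiased estimate of gain that is negative on a set of positive measure. Second, the constant in Theorem 3 has not been optimized, and the finite-sample behaviour of $\delta_{\bar v}$ deserves numerical study.

## Appendix

**Preparation.** Write $\langle f,g\rangle=\int fg$ and $\mathcal E(v,w)=\int (D\nabla v)^{\rm T}D\nabla w$. The second equality in (1) follows from $1/Q=\frac12\int_0^\infty e^{-tQ/2}\,dt$.

**Lemma 1.** *In any dimension, for smooth $\psi$ and positive diagonal $S$ and $S'$,*
$$P(t)\,L\{\psi(q_t)\}=-4\,\partial_t\{P(t)\psi'(q_t)\},\tag{A.1}$$
$$\langle u_{S'},\,c_SP(t)e^{-q_t/4}\rangle=a(S,S')\prod_j\Big(1+\frac{td_j^2}{S_j+S_j'}\Big)^{-1/2}.\tag{A.2}$$
*For $p\ge3$, we have $v_S\in\mathcal W$ and*
$$-Lv_S=u_S,\qquad v_S\ge T(S)u_S,\qquad\langle u_{S'},v_S\rangle=a(S,S')T(S+S'),\qquad\mathcal E(v_S)=2T(S).$$
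*Also $v_S(x)\asymp(1+\|x\|)^{2-p}$, with constants depending on $D$ and $S$.*

*Proof.* Direct differentiation gives
$$L\psi(q_t)=4\psi''(q_t)\sum_j\frac{d_j^2x_j^2}{(S_j+td_j^2)^2}+2\psi'(q_t)\sum_j\frac{d_j^2}{S_j+td_j^2}.$$
The two sums equal $-\partial_tq_t$ and $-2P'/P$, which proves (A.1). Equation (A.2) is a product of Gaussian integrals.

Integrating (A.1) and (A.2) over $t$ gives the formulas for $Lv_S$ and $\langle u_{S'},v_S\rangle$. The inequality $q_t\le q_0$ gives $v_S\ge T(S)u_S$.

We have $P(t)\asymp(1+t)^{-p/2}$ and $q_t\asymp\|x\|^2/(1+t)$. Integration gives the stated order of $v_S$, and also $\|\nabla v_S\|=O\{(1+\|x\|)^{1-p}\}$. Hence $v_S\in\mathcal W$, and integration by parts gives $\mathcal E(v_S)=\langle u_S,v_S\rangle=T(2S)=2T(S)$. ∎

**Lemma 2.** *Let $v(x)=\int\exp(-x^{\rm T}V^{-1}x/4)\,\mu(dV)$, where $\mu$ is a nonzero finite measure on diagonal matrices $V\ge D$. Suppose that $Lv\le0$ and $v^2(x)=O(\|x\|^{2-p})$. Then $\delta_v$ is certified, generalized Bayes and admissible.*

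*Proof.* Since $V^{-1}\le D^{-1}$, the first two derivatives of $v$, divided by $v$, have polynomial growth. Thus (5) holds with $\rho=-4Lv/v\ge0$.

Put $\bar V=2(V^{-1}+V'^{-1})^{-1}\ge D$. Then
$$v^2(x)=\iint\exp(-x^{\rm T}\bar V^{-1}x/2)\,\mu(dV)\mu(dV').$$
So $v^2$ is the marginal density for the prior that mixes $\mathrm N(0,\bar V-D)$ with weights $(2\pi)^{p/2}\det(\bar V)^{1/2}\mu(dV)\mu(dV')$. The corresponding generalized Bayes rule is $X+D\nabla\log v^2=\delta_v$.

We use the following result of Brown (1971, Theorem 3.1.1 and Section 6). For identity variance and sum of squared errors, a generalized Bayes rule with bounded risk is admissible if its marginal density is $O(\|x\|^{2-p})$. Applied to $D^{-1/2}X$, this makes $\delta_v$ admissible under the loss $(\delta-\theta)^{\rm T}D^{-1}(\delta-\theta)$.

Suppose that $\delta_v+h$ dominated $\delta_v$ under our loss. Then $2E_\theta h^{\rm T}(\delta_v-\theta)\le-E_\theta\|h\|^2<0$ for all $\theta$. For $0<b<1/\max_jd_j$, the estimator $\delta_v+bDh$ would then dominate $\delta_v$ under the weighted loss, a contradiction. ∎

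**Lemma 3.** *Let $w\in\mathcal W$. If $\delta$ is minimax, then $\int\Delta(\delta,\theta)w^2(\theta)\,d\theta\le4\mathcal E(w)$. If $\delta$ is certified, then also $\int\rho w^2\le4\mathcal E(w)$.*

*Proof.* Let $\delta=X+h$. Minimaxity gives $E_\theta\|h\|^2\le4\operatorname{tr}(D)$, which justifies the interchanges of integrals below. Write $\Delta=\sum_j\Delta_j$, where
$$\Delta_j=-E_\theta\{2(X_j-\theta_j)h_j+h_j^2\}.$$
The density $\varphi$ of $\mathrm N(0,D)$ satisfies $(x_j-\theta_j)\varphi(x-\theta)=d_j\partial_{\theta_j}\varphi(x-\theta)$. Let $w$ be smooth and compactly supported in $\theta_j$, and hold the other coordinates fixed. Integration by parts gives the van Trees inequality
$$\int\Delta_jw^2\,d\theta_j=\int E_\theta\{4d_jw\,\partial_jw\,h_j-w^2h_j^2\}\,d\theta_j\le4\int d_j^2(\partial_jw)^2\,d\theta_j.\tag{A.3}$$
Integrating over the other coordinates and summing over $j$ proves the first claim for $w\in C_c^\infty$.

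For such $w$ we similarly have $\int\rho w^2=\int(4w\,h^{\rm T}D\nabla w-w^2\|h\|^2)\le4\mathcal E(w)$. Since $\Delta\ge0$ and $\rho\ge0$, Fatou's lemma extends both claims to $\mathcal W$. ∎

**Proof of Proposition 1.** Jensen's inequality gives $H\le M_1$. Let $P_3(t)=\prod_{j\ge3}(1+ts_j)^{-1/2}$. Then
$$-P_3'(t)\ge\frac{M_3P_3(t)}{2(1+ts_3)}\ge\frac{M_3P(t)}2 .$$
Integrating gives $1\ge M_3T/2$, that is, $H\ge M_3$.

The first three elementary symmetric functions of the $s_j$ are at least $M_1$, $M_1M_2/2$ and $M_1M_2M_3/6$. Use these in turn to bound $P(t)$ on $(0,1/M_2)$, $(1/M_2,1/M_3)$ and $(1/M_3,\infty)$. This gives
$$T\le\{2+\sqrt2\log(M_2/M_3)+2\sqrt6\}/\sqrt{M_1M_2}.$$

Conversely, $P_3(t)\ge e^{-1/2}$ for $t\le1/M_3$. Hence $T\ge e^{-1/2}J$, where
$$J=\int_0^{1/M_3}\frac{dt}{\sqrt{(1+tM_1)(1+tM_2)}}\ge\frac{\log(2M_2/M_3)}{3\sqrt{M_1M_2}}.\tag{A.4}$$
The last inequality follows by restricting to $t\ge1/(2M_2)$. This proves (3), and also shows that $J\asymp1/H$. ∎

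**Proof of Theorem 1.** Let $v=\int_0^\infty P(t)q_t^{-k}\,dt$. Locally uniformly in $x\ne0$, the integrand and its derivatives in $x$ are $O\{(1+t)^{k-p/2}\}$, and $k-p/2=-k-1$. So $v$ is smooth away from 0, and $\delta_v$ is given by (6).

Since $P(t)q_t^{-k-1}\to0$ as $t\to\infty$, (A.1) gives $Lv=-4kq_0^{-k-1}$. The function $\delta_v(x)-x$ is homogeneous of degree $-1$, and its derivatives are homogeneous of degree $-2$. As $p\ge3$, (5) holds, with
$$\rho=16k\,q_0^{-k-1}/v>0.\tag{A.5}$$

Under the Bayes model, $X=\sqrt\alpha\,S^{1/2}Z$ with $Z\sim\mathrm N(0,I)$. Write $Z=R\omega$, where $R=\|Z\|$ is independent of the unit vector $\omega$. Then
$$\rho(X)=\frac{16k}{\alpha R^2B(\omega)},\qquad B(\omega)=\int_0^\infty P(t)\Big(\sum_j\frac{\omega_j^2}{1+ts_j}\Big)^{-k}dt.$$

To find $EB(\omega)$, write $q^{-k}=b_k\int_0^\infty\lambda^{k-1}e^{-\lambda q}\,d\lambda$, where $b_k$ depends only on $k$. Gaussian integration gives
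$$E(R^{-2k})\,EB(\omega)=b_k\int_0^\infty\!\lambda^{k-1}\!\int_0^\infty\prod_j(1+2\lambda+ts_j)^{-1/2}\,dt\,d\lambda=T(S)\,b_k\int_0^\infty\!\lambda^{k-1}(1+2\lambda)^{1-p/2}\,d\lambda .$$
Hence $EB(\omega)/T(S)$ depends only on $p$. When all $s_j=1$, we have $B=1/k$ and $T=1/(2k)$. Therefore $EB(\omega)=2T(S)$ in general.

Finally, $ER^{-2}=1/(4k)$, and Jensen's inequality gives
$$E\rho(X)\ge\frac{4}{\alpha\,EB(\omega)}=\frac{H(S)}{\alpha}.$$
∎

**Proof of Theorem 2.** By Lemma 1, $v_S$ satisfies the conditions of Lemma 2, with $V=S+tD^2$. This proves (i) and identifies the prior. The total mass of the prior is proportional to $\int v_S^2$, which is finite exactly when $2(p-2)>p$. This proves (ii).

For (iii), put $Y=S^{-1/2}X$ and $b_j(t)=ts_j/\{4(1+ts_j)\}$. Then
$$\rho(X)=\frac{4u_S(X)}{v_S(X)}=4\Big/\int_0^\infty P(t)\exp\Big\{\sum_jb_j(t)Y_j^2\Big\}dt .$$
The condition on the prior gives $Ee^{b^{\rm T}Y}\le e^{\|b\|^2/2}$ for all $b$. With an independent standard normal vector $Z$,
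$$E\exp\Big(\sum_jb_jY_j^2\Big)=E\exp\Big(\sum_j\sqrt{2b_j}\,Z_jY_j\Big)\le E\exp\Big(\sum_jb_jZ_j^2\Big)=\prod_j(1-2b_j)^{-1/2}.$$
The last product equals $P(t/2)/P(t)$. By Jensen's inequality, $E\rho(X)\ge4/\{2T(S)\}=H(S)$.

For the pointwise claim, note that $\rho$ is even in each coordinate. So the gain at $\theta$ equals the gain under the prior that attaches independent random signs to the $\theta_j$. That prior satisfies the stated condition when $\theta_j^2\le\gamma_j$ for all $j$. ∎

**Proof of Theorem 3.** Order the coordinates so that $d_1\ge\cdots\ge d_p$. Then the $s_j$ are decreasing for every $\gamma$. Write $H_i$, $u_i$, $v_i$ for the quantities belonging to $S^{(i)}$, and put $a_{il}=a(S^{(i)},S^{(l)})$.

First, we check the conditions of Lemma 2. For $i\ge1$, the equation $a_{i,i+1}=1/2$ forces $g_{i+1}/g_i$ to exceed a constant larger than 1 that depends only on $p$. For such $i$, $S^{(i)}$ is comparable to $g_iI$. Rescaling the estimate in Lemma 1 gives, with $C_D$ depending on $D$,
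$$H_i^{1/2}v_i(x)\le C_D\,g_i^{(2-p)/4}(1+\|x\|/\sqrt{g_i})^{2-p}.$$
Summing the geometric series on either side of $g_i=\|x\|^2$ shows that $\bar v(0)<\infty$ and $\bar v^2(x)=O(\|x\|^{2-p})$. Also $-L\bar v=\sum_iH_i^{1/2}u_i>0$. So Lemma 2 applies.

Second, we compare $H$ at two prior variances. Let $S=D+\gamma I$ and $S'=D+\gamma'I$ with $\gamma\le\gamma'$, and put $a=a(S,S')$. We claim that
$$a\,\{H(S)/H(S')\}^{1/2}\le Ca^{1/12}.\tag{A.6}$$
Put $r_j=S_j'/S_j=s_j/s_j'$, so that $1\le r_1\le r_2\le\cdots$. Let $n$ be the number of $j$ with $r_j>2$. For $l=1,2,3$,
$$M_l'\le M_l\le2M_l'+ns_l\le(n+2)r_lM_l'.$$
By (3),
$$\frac{H(S)}{H(S')}\le C(n+2)\sqrt{r_1r_2}\,[1+\log\{(n+2)r_3\}]\le C(n+2)^{5/4}(r_1r_2r_3)^{5/12}.$$
The last step uses $1+\log x\le4x^{1/4}$ and $r_1r_2\le r_3^2$.

The product formula for $a$ gives $a\le2^{3/2}(r_1r_2r_3)^{-1/4}$ and $a\le(8/9)^{n/4}$. Hence $H(S)/H(S')\le Ca^{-1/6}a^{-5/3}$, which proves (A.6).

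Moreover, $-\log a=\frac12\sum_j\log\cosh(\frac12\log r_j)$, and $\log\cosh$ is superadditive on $[0,\infty)$. It follows that $a_{il}\le2^{-|i-l|}$.

Third, we bound the gain. By Lemma 1 and the monotonicity of $T$, we have $\langle u_i,v_l\rangle\le4a_{il}/H_{\max(i,l)}$. By (A.6),
$$\langle u_i,\bar v\rangle\le\frac4{H_i^{1/2}}\sum_{l\ge0}a_{il}\Big(\frac{H_{\min(i,l)}}{H_{\max(i,l)}}\Big)^{1/2}\le\frac C{H_i^{1/2}}.$$
Given $\gamma$, choose $i$ with $g_i\le\gamma<g_{i+1}$, and let $u=u_{D+\gamma I}$. Then $\langle u,u_i\rangle\ge1/2$. By the Cauchy–Schwarz inequality, the gain is
$$4\int u^2\,\frac{-L\bar v}{\bar v}\ge4H_i^{1/2}\int\frac{u^2u_i}{\bar v}\ge4H_i^{1/2}\,\frac{\langle u,u_i\rangle^2}{\langle u_i,\bar v\rangle}\ge cH_i\ge cH(D+\gamma I).$$
∎

**Proof of Theorem 4.** For (i), take $w=v_\Gamma/T(\Gamma)$. By Lemma 1, $w^2$ majorizes the prior density, and $4\mathcal E(w)=8/T(\Gamma)=4H(\Gamma)$. Now apply Lemma 3. For (iii), take $w=v_S/T(S)$ and use $\Delta(\delta,\Pi)=\int\rho u_S^2\le\int\rho w^2$.

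The lower bound in (ii) is contained in Theorem 2. For the upper bound, fix a minimax estimator $\delta=X+h$, and let $\mathcal N=\{j\le2:\gamma_j<d_j\}$. Obtain $\tilde\Pi$ from $\Pi$ by replacing $\gamma_j$ with $2d_j$ for $j\in\mathcal N$. The new variances $\tilde\gamma_j$ satisfy $d_j^2/\tilde\gamma_j\le2s_j$ for $j=1,2$.

*Step 1: $\Delta(\delta,\tilde\Pi)\le CH$.* Let $\bar\Delta(\theta_1,\theta_2)\ge0$ be the average of $\Delta(\delta,\theta)$ over the prior for $\theta_3,\ldots,\theta_p$. For $j\ge3$, the corresponding average of $\Delta_j$ is at most the Bayes gain $s_j$. Applying (A.3) for $j=1,2$, and then Fatou's lemma, gives
$$\int\bar\Delta w^2\le4\mathcal E(w)+M_3\int w^2\qquad\text{for all }w\in H^1(\mathbb R^2).$$
Here $\mathcal E$ refers to the first two coordinates, and so does $L$ for the rest of this step.

Let $\tilde P$, $\tilde q_t$ and $\tilde u=\tilde ce^{-\tilde q_0/4}$ be the two-dimensional quantities belonging to $\operatorname{diag}(\tilde\gamma_1,\tilde\gamma_2)$. Put $\mu=M_3/4$ and
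$$T_\mu=\int_0^\infty e^{-\mu t}\tilde P(t)\,dt,\qquad w=\frac{\tilde c}{T_\mu}\int_0^\infty e^{-\mu t}\tilde P(t)e^{-\tilde q_t/4}\,dt .$$
Then $w\in H^1(\mathbb R^2)$ and $w\ge\tilde u$. By (A.1), $(\mu-L)w=\tilde u/T_\mu$. By (A.2), $\langle\tilde u,w\rangle=2T_{2\mu}/T_\mu\le2$. Therefore
$$\Delta(\delta,\tilde\Pi)\le4\Big\{\mathcal E(w)+\mu\int w^2\Big\}=\frac{4\langle\tilde u,w\rangle}{T_\mu}\le\frac8{T_\mu}.$$
Finally, $T_\mu\ge e^{-1/4}J/2\ge c/H$, with $J$ as in (A.4). This completes Step 1, and also the proof when $\nu=0$.

*Step 2: from $\tilde\Pi$ to $\Pi$.* For a finite measure $\Lambda$ with marginal density $m_\Lambda$,
$$\int\Delta\,d\Lambda=\int(2h^{\rm T}D\nabla m_\Lambda-\|h\|^2m_\Lambda).\tag{A.7}$$
The marginal density $\tilde m$ of $\tilde\Pi$ satisfies $\int\|D\nabla\tilde m\|^2/\tilde m\le M_1$. Since $\Delta\ge0$, (A.7) and the Cauchy–Schwarz inequality give $\int\|h\|^2\tilde m\le4M_1$.

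Define $\eta\in(0,1]$ by $\eta^{-2}=\log(eM_1/H)$, and fix $b\in\mathbb R^{\mathcal N}$. Obtain $\Lambda_b$ from $\tilde\Pi$ by discretizing each factor $j\in\mathcal N$ on the lattice $b_j+\eta\sqrt{d_j}\,\mathbb Z$. Each lattice point receives $\eta\sqrt{d_j}$ times the $\mathrm N(0,2d_j)$ density there.

By Poisson summation, the marginal density of $\Lambda_b$ is $\tilde m\vartheta$, where
$$\vartheta(x)=\prod_{j\in\mathcal N}\ \sum_{l\in\mathbb Z}\exp\Big(-\frac{4\pi^2l^2}{3\eta^2}\Big)\cos\frac{2\pi l(2x_j/3-b_j)}{\eta\sqrt{d_j}} .$$
Since $d_j\le2s_j$ for $j\in\mathcal N$,
$$|\vartheta-1|\le Ce^{-1/\eta^2},\qquad\|D\nabla\vartheta\|\le CM_1^{1/2}e^{-1/\eta^2}.$$
Substituting in (A.7) and using the Cauchy–Schwarz inequality gives
$$\int\Delta\,d\Lambda_b\le\Delta(\delta,\tilde\Pi)+CM_1e^{-1/\eta^2}\le CH.$$

As $\Delta\ge0$, we may discard every lattice point except $b$. Hence the average of $\Delta$ under $\Pi$ over the coordinates outside $\mathcal N$, with $\theta_{\mathcal N}=b$, is at most
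$$CH\eta^{-\nu}\exp\Big(\sum_{j\in\mathcal N}\frac{b_j^2}{4d_j}\Big).$$
Now integrate over $b_j\sim\mathrm N(0,\gamma_j)$. Since $\gamma_j<d_j$, each exponential factor has mean at most $\sqrt2$. This proves (ii). ∎

**Proof of Corollary 1.** Theorem 1 gives $G^*\ge H$. For $\alpha>1$ we have $\alpha S-D\ge(\alpha-1)S$, so Theorem 4(i) gives $\alpha G(\Pi_\alpha)\le4H\alpha/(\alpha-1)$. Letting $\alpha\to\infty$ gives $G^*\le4H$.

If all $s_j$ are equal, then $G^*\le M_1=pH/(p-2)$. Letting $p\to\infty$ shows that the constant 1 cannot be increased.

For the constant 4, take $p=3$ and $S=D=\operatorname{diag}(1,1,\varepsilon)$, so that $H\sim2/\log(1/\varepsilon)$ as $\varepsilon\to0$. Use the minimax estimator $\delta^{\rm H}_{S'}$ with $S'=\operatorname{diag}(1/K,1/K,\varepsilon)$ and $K$ fixed.

Under $\Pi_\alpha$, write $X=\sqrt\alpha\,D^{1/2}Z$ and $U=Z_1^2+Z_2^2$. The quadratic forms belonging to $S'$ satisfy $q_0=\alpha(KU+Z_3^2)$ and $q_t\ge\alpha Z_3^2/(1+\varepsilon t)$. By (A.5) with $k=1/4$,
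$$\alpha\,\Delta(\delta^{\rm H}_{S'},\Pi_\alpha)\ge\frac{4E\{|Z_3|^{1/2}(KU+Z_3^2)^{-5/4}\}}{\int_0^\infty(1+Kt)^{-1}(1+\varepsilon t)^{-1/4}\,dt}.$$
The denominator is asymptotic to $K^{-1}\log(1/\varepsilon)$ as $\varepsilon\to0$. By monotone convergence, as $K\to\infty$,
$$KE\{|Z_3|^{1/2}(KU+Z_3^2)^{-5/4}\}=\tfrac12E\int_0^\infty e^{-y/(2K)}|Z_3|^{1/2}(y+Z_3^2)^{-5/4}\,dy\to2 .$$
Letting $\varepsilon\to0$ and then $K\to\infty$ shows that $G^*/H\to4$. ∎

**Proof of Theorem 5.** Lemma 3 gives $\Delta(\delta,\Pi)\le F(m)$ for certified $\delta$, and $G(\Pi)\le F(f)$.

First, we show that certified estimators approach $F(m)$. The function $u=\sqrt m$ belongs to $\mathcal W$, because $u\in L^2$ and $4\mathcal E(u)=E\|E(X-\theta\mid X)\|^2\le\operatorname{tr}(D)$. Let $v$ minimize $\mathcal E$ over the closed convex set $\{w\in\mathcal W:w\ge u\}$. Then $\mathcal E(v,g)\ge0$ for every nonnegative $g\in\mathcal W$. Comparing $v$ with $u$ and with $2v-u$ gives $\mathcal E(v,u)=\mathcal E(v)$.

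Let $v_\varepsilon$ be the convolution of $v$ with the $\mathrm N(0,\varepsilon I)$ density. It is positive and smooth, with bounded derivatives. Also $Lv_\varepsilon\le0$, and $v_\varepsilon\to v$ in $\mathcal W$ as $\varepsilon\to0$. By the minimum principle, $v_\varepsilon$ is bounded below by a positive multiple of $(1+\|x\|)^{2-p}$. Hence (5) applies, and $\delta_{v_\varepsilon}$ is certified.

Since $u^2/v_\varepsilon\ge2u-v_\varepsilon$,
$$\Delta(\delta_{v_\varepsilon},\Pi)=4\int\frac{u^2}{v_\varepsilon}(-Lv_\varepsilon)\ge4\{2\mathcal E(u,v_\varepsilon)-\mathcal E(v_\varepsilon)\}\to4\mathcal E(v)=F(m).$$
The integrations by parts follow by multiplying $u$ and $v_\varepsilon$ by increasing cutoff functions and using monotone convergence. This proves (i), and hence $F(m)\le G(\Pi)$.

Second, we show that $\operatorname{Cap}(f)\le F(f)\le4\operatorname{Cap}(f)$ for any $f\ge0$. The left inequality is Maz'ya's, and we include a proof. Let $K_r=\{\sqrt f>r\}$ and $\kappa(r)=\operatorname{cap}(K_r)$, so that $\operatorname{Cap}(f)=2\int_0^\infty r\kappa(r)\,dr$. If $\kappa(r)=\infty$ for some $r>0$, all three quantities are infinite.

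Otherwise let $U_r$ attain $\kappa(r)$. By truncation, $0\le U_r\le1$, and $U_r=1$ on $K_r$. Minimality gives $\mathcal E(U_r,g)\ge0$ whenever $g\ge0$ on $K_r$. Consequently
$$\mathcal E(U_r,U_{r'})=\kappa\{\max(r,r')\},\qquad\mathcal E(U_r,w)\ge r\kappa(r)\quad\text{for }w\ge\sqrt f.$$
For $0<b<b'<\infty$, put $U=\int_b^{b'}U_r\,dr$ and $A=\int_b^{b'}r\kappa(r)\,dr$. Then $\mathcal E(U)\le2A$ and $\mathcal E(U,w)\ge A$. By the Cauchy–Schwarz inequality, $4\mathcal E(w)\ge2A$. Letting $b\to0$ and $b'\to\infty$ gives $F(f)\ge\operatorname{Cap}(f)$.

If $\operatorname{Cap}(f)<\infty$, then $\int_0^\infty U_r\,dr$ converges in $\mathcal W$, majorizes $\sqrt f$, and has energy $\operatorname{Cap}(f)$. Hence $F(f)\le4\operatorname{Cap}(f)$. This completes (ii).

Finally, let $f_r$ be the convolution of $f$ with the $\mathrm N(0,D/r^2)$ density. Rescaling (ii) gives
$$F(f_r)\le r^2G(\Pi^{(r)})\le F(f).$$
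Since $f_r\to f$ in $L^1$, every sequence $r\to\infty$ has a subsequence along which $f_r\to f$ almost everywhere. A sequence of functions $w_r\ge\sqrt{f_r}$ that is bounded in $\mathcal W$ has a further subsequence converging weakly in $\mathcal W$ and almost everywhere. Its limit majorizes $\sqrt f$. By weak lower semicontinuity of $\mathcal E$, we obtain $\liminf F(f_r)\ge F(f)$, which proves (iii). ∎
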